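\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Private Cut-Queries with Error Doubly Logarithmic\\ in the Failure Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocki, Blum, Datta and Sheffet used the Johnson-Lindenstrauss transform to publish a differentially private summary of a graph. With probability $1-\nu$, it estimates any one cut $(S,\bar S)$ to within a factor of $1\pm\eta$ and an additive error that grows like $|S|\sqrt{\log(1/\nu)}/\epsilon$. We reduce this error to $O(|S|\log\log(1/\nu)/\epsilon)$ for every fixed $\eta$, plus a term polylogarithmic in $1/\nu$. The bound does not depend on the number of vertices, and it holds with pure differential privacy.

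We prove a matching lower bound for sets of at least polylogarithmic size. With $(\epsilon,\delta)$-privacy we also obtain the optimal dependence $1/\eta$ on the multiplicative error, while $\delta$ enters the leading term only through $\log\log(1/\delta)$.

Our algorithms do not run in polynomial time. When $\eta$ is fixed and $\nu,\delta$ are inverse polynomial in the number of vertices, we attain the optimal error in quasi-polynomial time.
\end{abstract}

\section{Introduction}

A curator holds a weighted graph on $n$ vertices whose edges are sensitive. She publishes a single differentially private summary, without knowing what it will be used for. A user then picks a set $S$ of $s$ vertices and estimates from the summary the weight $\Phi_G(S)$ of the edges leaving $S$. Blocki, Blum, Datta and Sheffet~\cite{BBDS12} showed that a random projection of the edge matrix is such a summary. For each $S$, with probability $1-\nu$, their $(\epsilon,\delta)$-private estimate is off by at most
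\[\eta\Phi_G(S)+O\Big(\frac s\epsilon\sqrt{\log(1/\delta)\log(1/\nu)}\,\log\frac{\log(1/\nu)}{\eta^2\delta}\Big).\]
The dependence on $\nu$ determines how many users the summary can serve, since $k$ queries call for $\nu\approx1/k$. Blocki et al.\ asked whether the success probability can be amplified while the additive error stays small.

We determine the price of this amplification. Let $t=\ln(1/(\nu\delta))+1/\eta$. We give an $(\epsilon,\delta)$-private summary with additive error
\[O\Big(\frac{s\log t}{\eta\epsilon}\Big)+\frac{t^{O(\log(2/\eta))}}{\epsilon}.\]
For fixed $\eta$ we get the same bound with $\delta=0$ and $t=\ln(1/\nu)+1/\eta$. We also show that the leading term is optimal. For example, if $\eta$ is fixed, $\nu$ and $\delta$ are small inverse polynomials in $n$, and $s$ exceeds a suitable power of $\log n$, then the optimal error is $\Theta(s\log\log n/\epsilon)$. In comparison, getting all cuts right at once costs $\Theta(n\log n/\epsilon)$~\cite{LM26}.

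\paragraph{Our technique.} The weight of a cut is the sum of the degrees in $S$ minus twice the weight inside $S$. So one may add Laplace noise to every degree and every pair of vertices. The $\binom s2$ noise terms inside $S$ then produce an error of $s\sqrt t$, where for now $\epsilon=1$ and $t=\log(1/\nu)$.

Suppose the graph is a perfect matching with edges of weight $d$. Publish a random coloring of the vertices with $q$ colors, where each unit of monochromatic weight doubles the probability of a coloring. If $d\gg\log q$, then matched vertices tend to agree, and different edges receive independent colors. A user now needs only the monochromatic pairs, which form about a $1/q$ fraction of the pairs in a large set. With $q=t$ the noise drops to $O(s)$. If instead $d=O(\log q)$, the user can ignore the edges at a cost of $O(s\log t)$.

For a general graph we condition the coloring so that it only ties together small groups of vertices. We delete the monochromatic edges and repeat until no small set is dense. In what remains, random walks spread quickly. Hence the part of the adjacency matrix with large eigenvalues hardly depends on any one edge, and we can publish it with very little noise. The small eigenvalues are absorbed by the allowed error. All this requires degrees of at most $\mathrm{poly}(t)$. We arrange that by splitting off the high frequencies of the Laplacian and publishing them with the Johnson-Lindenstrauss (JL) transform.

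\paragraph{Organization.} Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} gives the main algorithm and its quasi-polynomial version, and Section~\ref{sec:pure} removes $\delta$. Section~\ref{sec:lb} proves the lower bound and compares the known algorithms. Section~\ref{sec:open} lists what remains open. The linear algebra is in Appendix~\ref{sec:la}.

\subsection{Related Work}

Sheffet~\cite{She15} tightened the privacy analysis of the JL transform. Adding noise to the entries of the Laplacian, in the manner of~\cite{GRU12,DTTZ14}, gives the error $O((s\sqrt{\log(1/\nu)}+\log(1/\nu))/\epsilon)$ described above. Most later work asks for all cuts simultaneously. Purely additive error is treated in~\cite{GRU12,EKKL20,LUZ24}. With multiplicative error, the additive error achievable in polynomial time fell to $n^{5/4+o(1)}$~\cite{ACD25}, to $n^{13/12+o(1)}$~\cite{FLP26}, to $O(n\log^7n)$~\cite{EKK26}, and finally to the optimal $O(n\log n/(\eta\epsilon))$ of Liu and Meng~\cite{LM26}. A curator who knows the queries in advance faces a different problem, for which see~\cite{PREM25}.

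We borrow several ideas. Fan et al.~\cite{FLP26} cover the troublesome edges by a public set of pairs and release a low-sensitivity spectral function of the remainder. We follow that outline, with a different cover. Charging an element only when it is deleted goes back to Gupta et al.~\cite{GLM10}. Ghazi et al.~\cite{GKK24} observed that such algorithms have a one-sided privacy guarantee, which subsampling makes two-sided. Our colorings are a size-restricted form of the Edwards--Sokal coupling of the Potts model~\cite{ES88}. The link between small sets and random walks is from Arora, Barak and Steurer~\cite{ABS10}, and the use of incoherence to reduce noise is from Hardt and Roth~\cite{HR12}. Our lower bound uses essentially the hard graphs of~\cite{LM26}. Their reconstruction argument needs all cuts to be correct, so we replace it by an argument modeled on the hashing of block sources~\cite{CV08}.

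\section{Basic Definitions, Preliminaries and Notations}\label{sec:pre}

\paragraph{Privacy and utility.} Graphs have a public vertex set $V$ and arbitrary nonnegative weights $w_{uv}$. Two graphs are \emph{neighbors} if $\|w-w'\|_1\le1$, which includes the notion of~\cite{BBDS12}. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-\emph{differentially private} if $\Pr[\mathcal A(G)\in\mathcal S]\le e^\epsilon\Pr[\mathcal A(G')\in\mathcal S]+\delta$ for all neighbors $G,G'$ and events $\mathcal S$. Throughout, $0<\epsilon\le1$ and $0<\eta\le1/2$.

\begin{definition}[\cite{BBDS12}]
An algorithm gives an $(\eta,\tau,\nu)$-approximation for cut-queries if, from its output and a set $S$, one can compute $\tilde\Phi(S)$ such that for every fixed $G$ and $S$,
\[\Pr\big[\,|\tilde\Phi(S)-\Phi_G(S)|\le\eta\Phi_G(S)+\tau\,\big]\ge1-\nu.\]
The algorithm does not see $S$, and $\tau$ may depend on $s=|S|$.
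\end{definition}

\paragraph{Matrices and graphs.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $|M|_1=\sum_{u,v}|M_{uv}|$. The vector $e_u$ is the indicator of $u$. For $x=\1_S$ the Laplacian satisfies $x\T L_Gx=\Phi_G(S)$. In a multigraph, $m(T)$ is the number of edges inside $T$, and $B+uv$ is $B$ with one more edge $uv$. If all degrees are at most $\Delta$, a vertex lies in at most $\Delta^{2j}$ connected sets of size $j$, as one sees by walking around a spanning tree.

\paragraph{Noise.} We use the Laplace mechanism, basic composition and group privacy~\cite{DR14}, and the following standard bounds.
\begin{itemize}
\item A sum of $m$ independent $\Lap(1)$ variables exceeds $4(\sqrt{mt}+t)$ in absolute value with probability at most $2e^{-t}$.
\item For $t\ge1$, adding $\mathcal N(0,I/t)$ to two vectors at distance at most $1/(2t)$ gives distributions that satisfy the $(1,e^{-t})$-privacy inequality.
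\item (JL lemma~\cite{Ach03}.) For independent uniform sign vectors $g_1,\dots,g_r$ and a fixed $y$, we have $\frac1r\sum_i\langle g_i,y\rangle^2\in(1\pm\eta)\|y\|^2$ except with probability $2e^{-r\eta^2/6}$.
\end{itemize}

\section{Publishing a Perturbed Laplacian}\label{sec:main}

\subsection{The Algorithm}

Let $t=\lceil\ln(1/(\nu\delta))+1/\eta\rceil+t_0$, where $t_0$ is a large absolute integer. Set
\begin{gather*}
r=t^4,\quad K=16t^{10},\quad\Delta=2K,\quad J=2\Delta^2,\quad q=Jt,\quad\kappa=\lceil\log_2(4q^2)\rceil,\\
\gamma=\eta/2,\quad\bar D=\Delta+\kappa/\gamma^2,\quad\ell=\lceil\log_2(72t\bar D)\rceil,\quad b=2\lceil16\bar D\gamma^{-2\ell}\rceil.
\end{gather*}
Thus $\kappa$ and $\ell$ are $O(\log t)$, and $b=t^{O(\log(2/\eta))}$. A multigraph is \emph{admissible} if its degrees are at most $\Delta$. The algorithm has three ingredients.

\paragraph{Splitting the Laplacian.}
\begin{fact}\label{f:split}
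Let $L=L_G$ and $C=L(L+KI)^{-1/2}$. Then $L=L_H+C^2$ for a graph $H$ with weighted degrees at most $K$. If the weights of $G$ change by $\theta$ in $\ell_1$, then those of $H$ change by at most $2\theta$ in $\ell_1$, and $C$ changes by at most $4\theta/\sqrt K$ in $|\cdot|_1$.
\end{fact}

\paragraph{Coloring.} A set $X$ of edges of a multigraph $R$ is \emph{small} if every component of $(V,X)$ has at most $b$ vertices. Let $c(X)$ count the components, including isolated vertices, and let $v(X)$ count the non-isolated vertices. For $0<\lambda\le1$, the procedure $\mathsf{Color}_\lambda(R)$ picks a small $X$ with probability proportional to $q^{c(X)}\lambda^{v(X)}$. It gives each component an independent uniform color in $[q]$ and returns only the coloring $\sigma:V\to[q]$.

\paragraph{Filtering.} For an admissible $R$ with adjacency matrix $A$, let
\[D=\diag(\deg_R(u)+\kappa/\gamma^2),\qquad N=D^{-1/2}AD^{-1/2},\qquad M_R=D^{1/2}f(N)D^{1/2},\]
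where $f(z)=\mathrm{sign}(z)\max\{|z|-\eta,0\}/(1-\eta)$. Then $I\preceq D\preceq\bar DI$ and $\|N\|\le1$. The function $f$ is $2$-Lipschitz and satisfies
\begin{equation}\label{eq:f}
|z-f(z)|\le2\eta(1-z)\qquad\text{for }|z|\le1.
\end{equation}

\paragraph{Algorithm 1.}
\begin{enumerate}
\item Multiply the weights of $G$ by $\epsilon/250$, and compute $H$ and $C$ from Fact~\ref{f:split}.
\item For $i\le r$, publish $z_i=Cg_i+\xi_i$, where $g_i$ is a uniform sign vector and $\xi_i$ has independent $\Lap(1/t)$ entries.
\item Sample a multigraph $B$ with independent Poisson multiplicities, whose means are the weights of $H$, conditioned on being admissible.
\item Set $R=B$. For $j=1,\dots,J$, publish $\sigma_j=\mathsf{Color}_1(R)$ and delete from $R$ all edges that are monochromatic under $\sigma_j$. Let $F$ be the set of pairs of vertices that are monochromatic under some $\sigma_j$.
\item Publish $\tilde d_u=\deg_B(u)+\Lap(1)$ for every $u$, and $\tilde B_{uv}=\tilde B_{vu}=B_{uv}+\Lap(1)$ for every $uv\in F$. The other entries of $\tilde B$ are $0$.
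\item Publish $\tilde M$, which is $M_R$ with independent $\mathcal N(0,1/t)$ noise added to each entry.
\end{enumerate}
A user answers a query by $\tilde\Phi(S)=\1_S\T\tilde L\1_S$, where
\[\tilde L=\frac{250}\epsilon\Big(\frac1r\sum_iz_iz_i\T+\diag(\tilde d)-\tilde B-\tilde M\Big).\]

\begin{theorem}\label{t:priv}
Algorithm 1 is $(\epsilon,\delta)$-differentially private.
\end{theorem}

\begin{theorem}\label{t:util}
Algorithm 1 gives a $(5\eta,\tau,\nu)$-approximation for cut-queries, with
\[\tau=O\Big(\frac{s\log t}{\eta\epsilon}\Big)+\frac{t^{O(\log(2/\eta))}}\epsilon.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:util}]
Let $x=\1_S$, and let $G$ denote the rescaled graph. We estimate the terms of
\[\Phi_G(S)=\|Cx\|^2+\Phi_H(S),\qquad\Phi_B(S)=\sum_{u\in S}\deg_B(u)-2\sum_{uv\in F_S}B_{uv}-x\T Ax,\]
where $F_S$ is the set of pairs of $F$ inside $S$. Each bound below fails with probability $O(e^{-t})$, so the total failure probability is at most $\nu$.

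\emph{The projection.} The JL lemma gives $\frac1r\sum_i\langle x,Cg_i\rangle^2\in(1\pm\eta)\|Cx\|^2$. Also $|\langle x,\xi_i\rangle|=O(\sqrt s)$ for all $i$, by the Laplace bound with $2t$ in place of $t$. By the triangle inequality in $\mathbb R^r$, the quantity $\frac1r\sum_i\langle x,z_i\rangle^2$ is within $3\eta\|Cx\|^2+O(s/\eta)$ of $\|Cx\|^2$.

\emph{The sample.} Let $w$ be the weights of $H$, let $\mu=\Phi_H(S)$, and let $\psi(\theta)=\ln\E e^{\theta\Phi_B(S)}$. Write $\Pr_\theta$ for the law of Step 3 with the weights across the cut multiplied by $e^\theta$. Differentiating gives
\[\psi'(\theta)=\sum_{u\in S,\,v\notin S}e^\theta w_{uv}\Pr\nolimits_\theta[B+uv\text{ is admissible}].\]
This is at most $\mu e^\theta$. For $\theta\le0$ it is at least $(1-\eta)\mu e^\theta$. Indeed, before conditioning, $u$ or $v$ has degree at least $2K$ with probability at most $2e^{-K/3}\le\eta$. This event is increasing and admissibility is decreasing, so by Harris's inequality conditioning cannot make it more likely. Chernoff's bound at $\theta=\pm\eta$ now gives $|\Phi_B(S)-\mu|\le2\eta\mu+t/\eta$, and also $\Phi_B(S)\le(1+\eta)\mu+t/\eta$.

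\emph{The Laplace noise.} The degrees contribute $O(s+t)$. Fix a round and a color, and condition on the set $X$ of that round. The number $Y$ of vertices of $S$ with this color is a sum of independent variables in $[0,b]$, and has mean $s/q$. So $\E e^{Y/b}\le e^{2s/(qb)}$, and $Y\le2s/q+2bt$ except with probability $e^{-2t}$. Take a union bound over the $Jq\le e^t$ choices. Since $q=Jt$,
\[t|F_S|\le tJs(2s/q+2bt)=2s^2+2sbJt^2.\]
The noise on $F_S$ is therefore $O(\sqrt{t|F_S|}+t)=O(s+bJt^2)$.

\emph{The filter.} The Gaussian noise in $x\T\tilde Mx$ has variance $s^2/t$, so it is $O(s)$. By~\eqref{eq:f},
\[|x\T(A-M_R)x|\le2\eta\,x\T(D-A)x\le2\eta\Phi_B(S)+2\eta\kappa s/\gamma^2.\]

Summing the errors and undoing the scaling, we get multiplicative error $5\eta$ and
\begin{equation}\label{eq:tau}
\tau=O\big(\eta\kappa s/\gamma^2+s/\eta+bJt^2\big)/\epsilon.
\end{equation}
The theorem follows from the values of the parameters.
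\end{proof}

For privacy, regard Steps 4--6 as an algorithm $\mathcal A$ with input $B$. It suffices to control the effect of \emph{adding} an edge.

\begin{claim}\label{c:one}
If $B'=B+uv$ is admissible, then for every event $\mathcal S$,
\[\Pr[\mathcal A(B')\in\mathcal S]\le110\Pr[\mathcal A(B)\in\mathcal S]+\delta_0,\qquad\text{where }\delta_0=3e^{-t}.\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{t:priv} from Claim~\ref{c:one}]
After scaling, neighbors are at distance at most $\theta=\epsilon/250$. By Fact~\ref{f:split}, for fixed $g_i$ the vectors $Cg_i$ move by a total of at most $4r\theta/\sqrt K=\theta/t$ in $\ell_1$. So Step 2 is $(\theta,0)$-private.

Fix $\mathcal S$, let $P(B)=\Pr[\mathcal A(B)\in\mathcal S]$, and let $p=\E P(B)$, viewed as a function of the weights $w$ of $H$. The probability of an admissible $B$ is proportional to $\prod w_{uv}^{B_{uv}}/B_{uv}!$. Hence
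\[\frac{\partial p}{\partial w_{uv}}=\E\big[(P(B+uv)-p)\,\1\{B+uv\text{ is admissible}\}\big]\in[-p,\ 110p+\delta_0].\]
So $\ln(p+\delta_0/110)$ is $110$-Lipschitz in $\ell_1$. As $w$ moves by at most $2\theta$, Steps 3--6 are $(220\theta,\delta_0)$-private. Composing with Step 2 proves the theorem.
\end{proof}

The proof of Claim~\ref{c:one} rests on two properties of the colorings. The first is that their cost does not grow with the number of rounds.

\begin{claim}\label{c:color}
Every sequence $(\sigma_1,\dots,\sigma_J)$ is at most twice as likely under $B+uv$ as under $B$. This remains true if round $j$ uses $\mathsf{Color}_{\lambda_j}$, for any fixed $\lambda_j\in(0,1]$.
\end{claim}
\begin{proof}
The procedure returns $\sigma$ with probability $Z_R(\sigma)/\sum_{\sigma'}Z_R(\sigma')$. Here $Z_R(\sigma)$ is the sum of $\lambda^{v(X)}$ over small sets $X$ of edges that are monochromatic under $\sigma$. Adding an edge cannot decrease the denominator. If $\sigma(u)\ne\sigma(v)$, the numerator is unchanged. Otherwise it at most doubles, because removing the new edge from $X$ keeps $X$ small and does not decrease $\lambda^{v(X)}$. After the first round with $\sigma(u)=\sigma(v)$ the new edge is deleted, and the two runs have the same multigraph.
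\end{proof}

Call a set $T$ \emph{dense} if $|T|\le b$ and $m(T)>\kappa|T|$. Call a vertex \emph{good} in $R$ if no vertex within distance $\ell$ of it lies in a connected dense set.

\begin{claim}\label{c:good}
For admissible $B$, each vertex is good in the final $R$ except with probability $\Delta^{\ell+1}e^{-J}$.
\end{claim}
\begin{proof}
Consider one round and a set $T'$ of at most $b$ vertices. If $X$ is small and leaves all of $T'$ isolated, we may add to $X$ any of the $2^{m(T')}$ sets of edges inside $T'$. The result is small, determines $X$, and has at least $c(X)-|T'|$ components. So all of $T'$ is isolated with probability at most $q^{|T'|}2^{-m(T')}$.

Suppose $T$ is dense at the start of the round. Say that the round \emph{fails} if $X$ touches at most $|T|/\Delta$ vertices of $T$. In that case the untouched part $T'$ has $m(T')\ge(\kappa-1)|T|$. So the round fails with probability at most $2^{|T|}q^{|T|}2^{-(\kappa-1)|T|}\le q^{-|T|}$.

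All edges of $X$ get deleted. Thus a round that does not fail lowers the sum of the degrees in $T$ by more than $|T|/\Delta$, and this can happen at most $\Delta^2=J/2$ times. A set that is dense at the end was dense throughout, so this has probability at most $2^Jq^{-|T|J/2}$. A given vertex therefore ends in a connected dense set with probability at most $\sum_{j\ge1}\Delta^{2j}2^Jq^{-jJ/2}\le e^{-J}$. Finally, a ball of radius $\ell$ in $B$ has at most $\Delta^{\ell+1}$ vertices.
\end{proof}

The next two facts turn goodness into low sensitivity.

\begin{fact}\label{f:walk}
Let $R$ be admissible.
(i) Every row and column of every $N^j$ sums to at most $\sqrt{\bar D}$.
(ii) Adding an edge changes $N$ by at most $4$ in $|\cdot|_1$.
(iii) If $u$ is good, then $\|N^je_u\|\le2\gamma^j$ for all $j\le\ell$.
\end{fact}

\begin{fact}\label{f:sens}
If $R'=R+uv$ is admissible, and $u$, $v$ and their neighbors are good in $R'$, then $\|M_{R'}-M_R\|_F\le1/(2t)$.
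\end{fact}

\begin{proof}[Proof of Claim~\ref{c:one}]
A sequence of colorings determines the remainders $R$ of $B$ and $R'$ of $B'$, and $R'$ is either $R$ or $R+uv$. Call the sequence \emph{safe} if $u$, $v$ and their neighbors in $B'$ are good in $R'$. By Claim~\ref{c:good}, under $B'$ it is unsafe with probability at most $4\Delta^{\ell+2}e^{-J}\le e^{-t}$.

Given a safe sequence, Step 5 has $\ell_1$-sensitivity $3$, and Fact~\ref{f:sens} applies to Step 6. So the two steps together satisfy the $(4,e^{-t})$-privacy inequality. Summing over safe sequences and using Claim~\ref{c:color},
\[\Pr[\mathcal A(B')\in\mathcal S]\le e^{-t}+2\big(e^4\Pr[\mathcal A(B)\in\mathcal S]+e^{-t}\big).\]
It remains to note that $2e^4<110$.
\end{proof}

\subsection{A Quasi-Polynomial Version}

Sampling $\mathsf{Color}_1$ by enumeration takes exponential time. We avoid this by raising $\lambda$ slowly. Running time counts operations on real numbers.

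\begin{theorem}\label{t:fast}
Let $t=\lceil\ln(n/(\nu\delta))+1/\eta\rceil+t_0$. There is an $(\epsilon,\delta)$-private algorithm that runs in time $\mathrm{poly}(n)\exp(t^{O(\log(2/\eta))})$ and gives a $(5\eta,\tau,\nu)$-approximation, with
\[\tau=O\Big(\frac{s\log(2/\eta)\log t}{\eta\epsilon}\Big)+\frac{t^{O(\log(2/\eta))}}\epsilon.\]
\end{theorem}
\begin{proof}
Take $\bar D=2\Delta$, and define $\ell$ and $b$ from it as before. Start with $\lambda=2^{-\Delta}/(6b)$. Each \emph{epoch} replaces $\lambda$ by $\min\{1,(1+1/b)\lambda\}$ and then runs $48b\Delta$ rounds of Step 4 with $\mathsf{Color}_\lambda$. Stop after the epoch with $\lambda=1$. There are $J=O(b^2\Delta^2)$ rounds in all, and we define $q$ and $\kappa$ from this $J$. Then $\kappa=O(\log(2/\eta)\log t)$, so $D\preceq\bar DI$ still holds, and~\eqref{eq:tau} gives the stated error. We must replace Claim~\ref{c:good} and show how to sample.

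A \emph{piece} is a nonempty connected set $Y$ of edges spanning $v(Y)\le b$ vertices. Give it weight $z(Y)=q(\lambda/q)^{v(Y)}$. Then $X$ is a collection of vertex-disjoint pieces, drawn with probability proportional to the product of their weights. Let $a_u$ be the total weight of the pieces containing $u$. We have
\[\Pr[X\text{ touches }u]=\sum_{Y\ni u}z(Y)\Pr[X\text{ touches no vertex of }Y].\]
This is always at most $a_u$. Hence, by a union bound, it is at least $a_u/2$ whenever all $a_v\le1/(2b)$.

We show that all $a_u\le1/(6b)$ between epochs. This holds initially, since at most $\Delta^{2j}2^{\Delta j/2}\le2^{\Delta j}$ pieces with $j$ vertices contain $u$. Raising $\lambda$ multiplies each $a_u$ by less than $3$, and deletions only decrease it. So all $a_v\le1/(2b)$ during the next epoch. While $a_u>1/(6b)$, each round deletes an edge at $u$ with probability at least $1/(12b)$. As $u$ has at most $\Delta$ edges, Chernoff's bound shows that $a_u\le1/(6b)$ at the end of the epoch, except with probability $e^{-\Delta}$. The total failure probability is at most $nJe^{-\Delta}\le e^{-t}$.

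At the end $\lambda=1$. A connected set $T$ with $2\le|T|\le b$ is spanned by at least $2^{m(T)-|T|}$ pieces, each of weight at least $q^{-|T|}$. Since $a_u\le1$, we get $m(T)\le|T|\log_2(2q)\le\kappa|T|$. So all vertices are good with probability at least $1-e^{-t}$, and the privacy proof goes through.

To sample $X$ when all $a_v\le1/(2b)$, we use the polymer dynamics of~\cite{CGG21}. List the at most $nb2^{\Delta b}$ pieces. In each step pick a uniform vertex $u$. With probability $1/2$, delete the piece at $u$, if any. Otherwise propose each $Y\ni u$ with probability $z(Y)$, and add it if it is disjoint from the current pieces. This chain is reversible for the law of $X$. Run it with the same choices from two states that differ by one piece $Y$. They merge with probability at least $v(Y)/(2n)$. They acquire a second difference only if a piece meeting $Y$ is proposed, which has probability at most $v(Y)\,b\max_va_v/(2n)\le v(Y)/(4n)$. By path coupling, $O(nt)$ steps bring the chain within total variation distance $e^{-t}/J$ of its target.

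We abort if some $a_v$ exceeds $1/(2b)$. In Step 3 we draw an unconditioned sample and abort if it is not admissible, which has probability at most $ne^{-K/3}\le e^{-t}$. The output is within total variation distance $O(e^{-t})$ of that of the exact algorithm, and this is absorbed in $\delta$ and $\nu$.
\end{proof}

\section{Publishing with Pure Differential Privacy}\label{sec:pure}

\begin{theorem}\label{t:pure}
Let $t=\lceil\ln(1/\nu)+1/\eta\rceil+t_0$. There is an $(\epsilon,0)$-private algorithm that gives a $(5\eta,\tau,\nu)$-approximation for cut-queries, with
\[\tau=O\Big(\frac{s\log t}{\eta^{19}\epsilon}\Big)+\frac{t^{O(\eta^{-2}\log(2/\eta))}}\epsilon.\]
\end{theorem}

Only Step 6 needs $\delta>0$. We replace it by samples from a slightly tilted Gaussian. The tilt is close to quadratic on typical vectors, and its dependence on the graph is bounded on all vectors.

\begin{claim}\label{c:tilt}
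Let $W$ be an $n\times n$ matrix with rows $W_u$, with $\|W\|\le1$, and with absolute column sums at most $1/c$. For $0<\alpha\le1/4$, draw $y$ with density proportional to $\exp(-\|y\|^2/2-\alpha U(y))$, where
\[U(y)=c^2\sum_u\big(1-\cos(z_u/c)\big),\qquad z=W\sin(\alpha y)/\alpha,\]
and the sine acts on each coordinate.
\begin{enumerate}
\item[(a)] Replacing $W$ by $W'$ changes the log-density by at most $2c|W-W'|_1$ at every point.
\item[(b)] For $x=\1_S$ we have $\Var(\langle x,y\rangle^2)\le16s^2$ and
\[\Big|\frac{s-\E\langle x,y\rangle^2}\alpha-\|Wx\|^2\Big|\le12\alpha s+\sum_u(Wx)_u^2\min\{2,\|W_u\|^2/c^2\}.\]
\end{enumerate}
\end{claim}
\begin{proof}
For (a), note that $U$ is $c$-Lipschitz in $z$ with respect to $\ell_1$, and $z$ moves by at most $|W-W'|_1/\alpha$. The normalizing constant accounts for the factor $2$.

For (b), let $\Psi=\diag(\cos\alpha y_v)$. Then
\[\nabla^2U=\Psi W\T\diag(\cos(z_u/c))W\Psi+Q,\]
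where $Q$ is diagonal with $|Q_{vv}|\le\alpha c\sum_u|W_{uv}|\le\alpha$. So $\|\nabla^2U\|\le2$, and $\mathcal V=\|y\|^2/2+\alpha U$ has $\nabla^2\mathcal V\succeq I/2$. The Brascamp--Lieb inequality~\cite{BL76} states that $\Var h\le\E\langle\nabla h,(\nabla^2\mathcal V)^{-1}\nabla h\rangle$ for smooth $h$. In particular $\Var h\le2\E\|\nabla h\|^2$. As $\mathcal V$ is even, $y$ and $z$ have mean zero. Thus $\E y_v^2\le2$, $\E z_u^2\le2\|W_u\|^2$, $\E\langle x,y\rangle^2\le2s$ and $\Var(\langle x,y\rangle^2)\le16s^2$.

Let $\mu=\E\,x\T(\nabla^2U)x$. Since $(1+a)^{-1}\le1-a+2a^2$ for $|a|\le1/2$, Brascamp--Lieb gives $\E\langle x,y\rangle^2\le s-\alpha\mu+8\alpha^2s$. Integration by parts gives $\E\langle x,y\rangle\langle x,\nabla\mathcal V\rangle=s$ and $\E\langle x,\nabla\mathcal V\rangle^2=s+\alpha\mu$. By Cauchy--Schwarz, $\E\langle x,y\rangle^2\ge s^2/(s+\alpha\mu)\ge s-\alpha\mu$. So $(s-\E\langle x,y\rangle^2)/\alpha$ is within $8\alpha s$ of $\mu$.

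Now compare $\mu$ with $\|Wx\|^2$. Dropping $Q$ costs at most $\alpha s$. Replacing $\Psi$ by $I$ costs at most $2\sqrt s\,\E\|(I-\Psi)x\|\le2\sqrt2\alpha s$, because $1-\cos a\le|a|$. Finally, $\E(1-\cos(z_u/c))\le\min\{2,\|W_u\|^2/c^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pure}]
Run Steps 1--5 with $\gamma=\frac12(\eta^2/34)^5$ and $\ell=\lceil2k/\eta^2\rceil$, where $k=\lceil c_1\log t\rceil$ for a large absolute constant $c_1$. The other parameters keep their formulas, so $\bar D=t^{O(1)}$ and $b=t^{O(\eta^{-2}\log(2/\eta))}$. The proofs of Claims~\ref{c:color} and~\ref{c:good} and of Fact~\ref{f:walk} apply to these values too. As the filter, use the polynomial
\[f(z)=z\Pr[\mathrm{Bin}(\ell,z^2)\ge k]=\sum_{j=k}^\ell f_jz^{2j+1},\qquad|f_j|=\binom{j-1}{k-1}\binom\ell j\le(17/\eta^2)^j,\]
whose coefficients come from inclusion--exclusion. It satisfies~\eqref{eq:f}. This is immediate for $|z|\le\eta$. For $|z|>\eta$, Chebyshev's inequality gives $|z-f(z)|\le4(1-z^2)/(\ell|z|)\le2\eta(1-z)$.

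Define $W_j^\pm=\frac12(I\pm N)N^j(D/\bar D)^{1/2}$. These matrices have norm at most $1$, and
\begin{equation}\label{eq:pol}
x\T M_Rx=\bar D\sum_{j=k}^\ell f_j\big(\|W_j^+x\|^2-\|W_j^-x\|^2\big).
\end{equation}
By Fact~\ref{f:walk}, their absolute row and column sums are at most $\sqrt{\bar D}$, and the row of a good vertex has norm at most $2\gamma^j$. By telescoping and the same fact, adding an edge changes $N^j$ by at most $4j\bar D$ in $|\cdot|_1$. So it changes $W_j^\pm$ by at most $\Gamma=5(\ell+1)\bar D$.

In place of Step 6, publish for each $W_j^\pm$ a collection of $16t$ groups of $\lceil64/\alpha_j^4\rceil$ independent samples from Claim~\ref{c:tilt}, with
\[\alpha=\alpha_j=(\eta^2/34)^j/\bar D,\qquad c=2\gamma^j/\sqrt{\alpha_j}.\]

\emph{Privacy.} By part (a), the total privacy loss of the samples is
\[O(t\Gamma)\sum_{j\ge k}\gamma^j\alpha_j^{-5}=O(t\Gamma\bar D^5)2^{-k}\le1\]
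when $c_1$ is large. This also ensures that $c\sqrt{\bar D}\le1$, as Claim~\ref{c:tilt} requires. So Claim~\ref{c:one} holds with $\delta_0=0$, and the proof of Theorem~\ref{t:priv} gives $(\epsilon,0)$-privacy.

\emph{Utility.} Good vertices contribute at most $\alpha_js$ to the sum in part (b). Any other vertex contributes at most $2\bar D$, and contributes nothing unless it is within distance $\ell+1$ of $S$ in $B$. By Claim~\ref{c:good}, the expected number of such vertices is at most $s\Delta^{2\ell+3}e^{-J}$. Since $\ell=O(t^2\log t)$ and $J\ge t^{20}$, Markov's inequality bounds their number by $\alpha_\ell s/(2\bar D)$ except with probability $e^{-t}$.

By Chebyshev's inequality, the mean of $\langle x,y\rangle^2$ over one group is within $\alpha_j^2s$ of its expectation with probability at least $3/4$. The median of the $16t$ means is this accurate except with probability $e^{-2t}$. So the user learns every $\|W_j^\pm x\|^2$ to within $15\alpha_js$, and by~\eqref{eq:pol} learns $x\T M_Rx$ to within $O(s)$. The rest of the proof of Theorem~\ref{t:util} is unchanged, and~\eqref{eq:tau} gives the stated $\tau$.
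\end{proof}

\section{A Matching Lower Bound}\label{sec:lb}

\begin{theorem}\label{t:lb}
Let $t=\ln(1/\nu)\ge10^4$, $n>s\ge t^3$ and $0\le\delta\le\epsilon/s^2$. Suppose an $(\epsilon,\delta)$-private algorithm gives an $(\eta,\tau,\nu)$-approximation, with one value of $\tau$ for all sets of size at most $s$. Then
\[\tau=\Omega\Big(\frac s\epsilon\min\Big\{\sqrt t,\ \frac{\ln(2+\eta^2t)}\eta\Big\}\Big).\]
If $t\ge(c_2/(\eta\epsilon))^4$, for a large absolute constant $c_2$, this holds even for unweighted graphs.
\end{theorem}

\begin{proof}
We show that an accurate output carries $\Omega(t)$ information about a planted cut, and that privacy limits this information.

Let $g$ be the largest odd integer not exceeding $\max\{1,\min\{1/(400\eta^2),t/10^4\}\}$. In the weighted case let $h=1$ and $d=\lfloor\ln(t/(61g))/(2\epsilon)\rfloor$. In the unweighted case let $h=d=\lfloor\ln t/(16\epsilon)\rfloor$. In both cases
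\begin{equation}\label{eq:choice}
3gh\,e^{2d\epsilon}<t/20.
\end{equation}
Let $m=\lfloor s/2\rfloor$. It suffices to prove $\tau\ge dm\sqrt g/40$, so assume otherwise.

\emph{The instance.} There are $m$ left vertices, and $g$ groups of $a=\lfloor s/(2gh)\rfloor$ hubs each. A hub consists of $h$ vertices. Each left vertex $i$ picks an independent uniform hub $\pi_{il}$ in each group $l$, and is joined to every vertex of that hub with weight $d/h$. Let $Z$ be the output on this graph. Give the hubs independent uniform signs $y$, and let $Y_i=\sum_ly(\pi_{il})$. Given signs $x_i$ for the left vertices, let $S$ consist of the positive left vertices and hubs. Then $|S|\le s$ and $\Phi(S)=\frac d2(mg-\sum_ix_iY_i)$. Consider two laws of $(Z,y,x)$. Under $P_0$ we set $x_i=\mathrm{sign}(Y_i)$. Under $P_1$ the vector $x$ is uniform and independent of everything else.

\emph{Accuracy separates the laws.} Khintchine's inequality gives $\E|Y_i|\ge\sqrt{g/2}$, and $\E Y_i^2=g$. By the Paley--Zygmund inequality, under $P_0$ we have $\sum_ix_iY_i\ge m\sqrt g/3$ with probability at least $1/8$. By Hoeffding's inequality, under $P_1$ we have $\sum_ix_iY_i\le m\sqrt g/8$ except with probability $e^{-m/(128g)}\le e^{-t}$.

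Accurate answers in these two situations lie on opposite sides of a fixed threshold. If $g>1$, then $\eta\sqrt g\le1/20$, and the gap is at least $\frac{dm}2(\frac5{24}\sqrt g-2\eta g)-2\tau>0$. If $g=1$, then $\Phi(S)=0$ under $P_0$, and the gap is at least $\frac7{32}dm-2\tau>0$. So some event has probability at least $1/10$ under $P_0$ and at most $2e^{-t}$ under $P_1$. Therefore
\[\mathrm{KL}(P_0\|P_1)\ge(t-\ln2)/10-\ln2\ge t/20.\]

\emph{Privacy keeps them close.} Let $O_i=(Z,\pi_1,\dots,\pi_{i-1})$, and let $\beta_i=\E[x_i\mid O_i,y]$ under $P_0$. A sign of mean $\beta$ has divergence at most $\beta^2$ from a uniform sign. Since $(O_i,y)$ determines $x_1,\dots,x_{i-1}$, the chain rule and convexity give $\mathrm{KL}(P_0\|P_1)\le\sum_i\E\beta_i^2$.

Let $\pi_i'$ be a conditionally independent copy of $\pi_i$ given $O_i$, and define $Y_i'$ from it. Since $y$ is independent of $(Z,\pi)$, we have $\E\beta_i^2=\E[\mathrm{sign}(Y_i)\,\mathrm{sign}(Y_i')]$. Let $I=\{l:\pi_{il}=\pi'_{il}\}$. Averaging over $y$ leaves the sum of the squared Fourier coefficients of majority on subsets of $I$. This is at most $|I|/g$, because majority is symmetric and has mean zero.

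It remains to bound $\Pr[l\in I]$. Changing $\pi_{il}$ takes $2d$ unit changes of single edges. By group privacy, $O_i$ is $(2d\epsilon,\delta')$-private as a function of $\pi_{il}$, with $\delta'=2de^{2d\epsilon}\delta$. Let $p_j=\Pr[\pi_{il}=j\mid O_i]$. Then
\[\Pr[l\in I]=\frac1a\sum_{j=1}^a\E[p_j\mid\pi_{il}=j]\le\frac1a\sum_{j=1}^a\big(e^{2d\epsilon}\E[p_j\mid\pi_{il}=1]+\delta'\big)=\frac{e^{2d\epsilon}}a+\delta'.\]
We have $m/a\le2gh$, and $2md\delta\le1$ because $d\le s/\epsilon$. So $\mathrm{KL}(P_0\|P_1)\le3gh\,e^{2d\epsilon}$, which contradicts~\eqref{eq:choice}.
\end{proof}

\subsection{Comparison with Other Algorithms}

Let $t=\ln(1/\nu)$ be large and $\delta\le\epsilon/s^2$. Our results determine the optimal additive error for sets of size at most $s$ in three regimes.
\begin{itemize}
\item If $\eta$ is fixed and $s$ is at least a suitable power of $t$, it is $\Theta(s\log t/\epsilon)$, by Theorems~\ref{t:pure} and~\ref{t:lb}. This includes $\delta=0$.
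\item If $t\ge\eta^{-3}$, $\ln(1/\delta)\le t^{O(1)}$ and $s\ge t^{c\log(2/\eta)}$ for a large constant $c$, it is $\Theta(s\log t/(\eta\epsilon))$, by Theorems~\ref{t:util} and~\ref{t:lb}.
\item If $t\le\eta^{-2}$ and $s\ge t^3$, it is $\Theta(s\sqrt t/\epsilon)$. Here Laplace noise is already optimal, and multiplicative error does not help.
\end{itemize}
Table~\ref{tab} shows the case of polynomially many queries.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Method&Additive error&Pure?&Time\\\hline
JL~\cite{BBDS12}&$O(s\log^2n)$&no&polynomial\\
Laplace noise on degrees and pairs&$O(s\sqrt{\log n})$&yes&polynomial\\
All cuts at once~\cite{LM26}&$O(n\log n)$&no&polynomial\\\hline
Theorem~\ref{t:fast}&$O(s\log\log n)$&no&quasi-polynomial\\
Theorem~\ref{t:pure}&$O(s\log\log n)$&yes&no bound claimed\\
Theorem~\ref{t:lb}&$\Omega(s\log\log n)$&either&any\\\hline
\end{tabular}
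\caption{Error for fixed $\eta$ and $\epsilon$, $\nu=\delta=n^{-10}$, and $s$ at least a large power of $\log n$.}\label{tab}
\end{table}

\section{Discussion and Open Problems}\label{sec:open}

\paragraph{Polynomial time.} The JL algorithm is efficient, whereas ours enumerates connected subgraphs of polylogarithmic size. We do not know whether error $O(s\log\log(1/\nu)/\epsilon)$ is achievable in polynomial time.

\paragraph{Very small sets.} For fixed $\eta$, the natural conjecture for all $s$ is an error of $O((s\log t+t)/\epsilon)$, where $t=\log(1/\nu)$. We prove this only with $\mathrm{poly}(t)$ in place of the second term. The obstacle is that a set inside one piece is monochromatic, so the colorings remove none of its noise.

\paragraph{Dependence on $\eta$.} The factor $\eta^{-19}$ in Theorem~\ref{t:pure} is not optimized. Can pure privacy attain the factor $1/\eta$ of Theorem~\ref{t:util}?

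\appendix
\section{Facts from Linear Algebra}\label{sec:la}

\paragraph{Proving Fact~\ref{f:split}.} For $a>0$, the matrix $P_a=a(L+aI)^{-1}$ is symmetric, has nonnegative entries, and has row sums $1$. So $K(I-P_K)=KL(L+KI)^{-1}$ is the Laplacian of a graph $H$ with degrees at most $K$. Adding $C^2=L^2(L+KI)^{-1}$ gives $L$. Next,
\[\frac{\partial P_a}{\partial w_{uv}}=-\frac1aP_a(e_u-e_v)(e_u-e_v)\T P_a,\qquad\text{so}\qquad\Big|\frac{\partial P_a}{\partial w_{uv}}\Big|_1\le\frac4a.\]
Each weight of $H$ appears twice in $KP_K$, which gives the bound $2\theta$. For $C$, use
\[C=\frac1\pi\int_0^\infty(I-P_{K+a})\frac{da}{\sqrt a},\qquad\frac1\pi\int_0^\infty\frac{4\,da}{(K+a)\sqrt a}=\frac4{\sqrt K}.\]
\qed

\paragraph{Proving Fact~\ref{f:walk}.} (i) The matrix $N^j=D^{-1/2}(AD^{-1})^jD^{1/2}$ is symmetric and nonnegative, and the columns of $AD^{-1}$ sum to at most $1$.

(ii) Let primes refer to $R+uv$, and let $Q=D'^{-1/2}-D^{-1/2}$. Then
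\[N'-N=D'^{-1/2}(A'-A)D'^{-1/2}+QAD'^{-1/2}+D^{-1/2}AQ.\]
The matrix $Q$ has two nonzero entries, with $|Q_{aa}|\le\frac12D_{aa}^{-3/2}$, and row $a$ of $A$ sums to at most $D_{aa}$. So the three terms contribute at most $2$, $1$ and $1$.

(iii) Let $T$ be a set of at most $b$ vertices within distance $\ell$ of $u$. A dense set has a dense connected component, so $m(T')\le\kappa|T'|$ for all $T'\subseteq T$. By Hall's theorem, the edges inside $T$ can be oriented with out-degrees at most $\kappa$. For $y$ supported on $T$,
\[|y\T Ay|\le\sum_{a\to a'}\big(y_a^2/\gamma+\gamma y_{a'}^2\big)\le\gamma\,y\T Dy.\]
Hence the principal submatrix of $N$ on $T$ has norm at most $\gamma$.

Let $y_j=N^je_u$, so that $\|y_j\|_1\le\sqrt{\bar D}$ by (i). For $j<\ell$, let $T$ collect the $b/2$ largest nonzero coordinates of each of $y_j$ and $y_{j+1}$, or all of them if there are fewer. Outside $T$, each of the two vectors has Euclidean norm at most $\zeta=\sqrt{2\bar D/b}\le\gamma^\ell/4$. Therefore $\|y_{j+1}\|\le\gamma\|y_j\|+2\zeta$. By induction, $\|y_j\|\le\gamma^j+4\zeta\le2\gamma^j$ for $j\le\ell$. \qed

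\paragraph{Proving Fact~\ref{f:sens}.} Let $\Pi$ and $\Pi'$ project onto the eigenvectors of $N$ and $N'$ whose eigenvalues exceed $\eta$ in absolute value. Let $a$ be $u$, $v$ or one of their neighbors. It is good in $R'$, and hence in $R$. By Fact~\ref{f:walk}(iii),
\[\|\Pi e_a\|\le\eta^{-\ell}\|N^\ell e_a\|\le\rho:=2^{1-\ell},\]
and likewise for $\Pi'$.

If $N'\phi'=\lambda'\phi'$ and $N\phi=\lambda\phi$, then
\[\langle\phi',(f(N')-f(N))\phi\rangle=(f(\lambda')-f(\lambda))\langle\phi',\phi\rangle,\qquad\langle\phi',(N'-N)\phi\rangle=(\lambda'-\lambda)\langle\phi',\phi\rangle.\]
The first quantity is at most twice the second in absolute value, and it vanishes when $|\lambda|,|\lambda'|\le\eta$. Summing squares over orthonormal eigenbases gives
\[\|f(N')-f(N)\|_F\le2\|\Pi'(N'-N)\|_F+2\|(N'-N)\Pi\|_F\le16\rho.\]
The last step holds because $|N'-N|_1\le4$, and both indices of every nonzero entry of $N'-N$ are vertices $a$ as above.

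Finally, $D^{1/2}$ changes by at most $1/2$ at each of $u$ and $v$, and at these vertices $\|f(N)e_a\|$ and $\|f(N')e_a\|$ are at most $\rho$. Changing the three factors of $M_R$ one at a time, we obtain
\[\|M_{R'}-M_R\|_F\le16\bar D\rho+2\sqrt{\bar D}\rho\le36\bar D\,2^{-\ell}\le1/(2t).\]
\qed

\end{document}
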